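\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\MH}{M_{\mathcal{H}}}
\newcommand{\AH}{A_{\mathcal{H}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}_n}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The sequential closure problem]{The sequential closure problem for principal ideals of multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weak$^*$ sequential closure of a principal ideal in the multiplier algebra of the Besov-Sobolev space $B_2^\sigma(\B)$ can fail to be weak$^*$ closed, and that this happens exactly when $n\geq2$ and $\sigma>\frac12$. This answers a question of Datta and Richter. In that range we construct, for every countable ordinal $\alpha$, a multiplier whose ideal reaches the constant $1$ after exactly $\alpha$ sequential closures. We also show that the weak$^*$ cyclic multipliers do not form a Borel set. The same results hold for the algebra of bounded analytic functions on every bounded symmetric domain other than the disk.
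\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1949 A. Beurling \cite{Beu} identified the cyclic vectors of the shift on $H^2(\D)$ as the outer functions. For a bounded outer function $\varphi$ the approximation can be carried out boundedly. Indeed, let $g_k$ be the outer function with boundary modulus $\min\{k,1/|\varphi|\}$ and $g_k(0)\varphi(0)>0$. Then $|g_k\varphi|\leq1$ and $g_k\varphi\to1$ pointwise. On a general domain, Rubel and Shields \cite{RuSh} called $\varphi$ \emph{exterior} when $\varphi H^\infty$ is weak$^*$ dense in $H^\infty$, and they showed in \cite{RuSh2} that the analogue of inner-outer factorization fails on the ball and polydisc. Hedenmalm \cite{Hed} later related the closed ideals of the ball algebra to the weak$^*$ closed ideals of $H^\infty(\B)$. Much more of the one variable theory survives in spaces with a complete Pick kernel, where Davidson, Ramsey and Shalit \cite{DRS} matched the weak$^*$ closed ideals of multipliers with the invariant subspaces.

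Let $\MH$ be the multiplier algebra of a Hilbert space $\HH$ of analytic functions on the ball $\B$ in $\mathbb{C}^n$. For $\varphi\in\MH$, write $[\varphi]_*$ for the weak$^*$ closure of $\varphi\MH$, and $S(\varphi)$ for the set of weak$^*$ limits of \emph{sequences} in $\varphi\MH$. The multiplier $\varphi$ is \emph{weak$^*$ cyclic} if $1\in[\varphi]_*$, and \emph{weak$^*$ sequentially cyclic} if $1\in S(\varphi)$. Datta and Richter \cite{DaRi} recently used the second notion to study cyclic vectors in radially weighted Besov spaces. In \cite[Section 3]{DaRi} they ask whether $S(\varphi)$ is always weak$^*$ closed, that is, whether
\begin{equation}\label{question}
S(\varphi)=[\varphi]_*\qquad\text{for all }\varphi\in\MH.
\end{equation}
They observe that \cite{DRS} gives a positive answer for complete Pick kernels.

In this paper we answer the question in the negative and locate the threshold. Recall that for $\sigma>0$ the Besov-Sobolev space $B_2^\sigma(\B)$ has, in a suitable norm, the kernel $(1-\langle z,w\rangle)^{-2\sigma}$. The values $\sigma=\frac12,\frac n2,\frac{n+1}2$ give the Drury-Arveson space $H_n^2$, the Hardy space and the Bergman space, while $B_2^0(\B)$ is the Dirichlet space. We prove in Corollary \ref{threshold} that for $\sigma\geq0$,
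\begin{equation*}
\text{(\ref{question}) holds for }B_2^\sigma(\B)\quad\text{\emph{if and only if}}\quad n=1\ \text{ or }\ \sigma\leq\tfrac12 .
\end{equation*}

The simplest case already shows the mechanism. Infinitely many slices of $\mathbb{B}_2$ pass through the origin, and their boundary circles are disjoint. We construct a zero free $\varphi\in H^\infty(\mathbb{B}_2)$ such that on the $k$th slice, one unit of the boundary mass of $-\log|\varphi|$ sits on a set whose measure tends to $0$ as $k\to\infty$. No fixed bounded factor can compensate for this on all of the slices, and Jensen's inequality gives
\begin{equation}\label{defect}
|u(0)|\leq e^{-1}\|u\|_\infty,\qquad u\in\varphi H^\infty(\mathbb{B}_2).
\end{equation}
Nevertheless $\varphi$ is weak$^*$ sequentially cyclic, because it is an infinite product of invertible functions whose tails are uniformly bounded. We then plant such obstructions at a sequence of points, with constants tending to $0$ in place of $e^{-1}$. One passage to the limit removes any finite number of them, but never all of them. The result is a weak$^*$ cyclic function that is not weak$^*$ sequentially cyclic.

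More is true. The \emph{order} of a weak$^*$ cyclic multiplier is the number of times, possibly transfinite, that the sequential closure must be taken before $1$ appears. We show that every countable ordinal is the order of some multiplier, and that the set of weak$^*$ cyclic multipliers is complete coanalytic. In particular no Borel condition, such as Beurling's identity $\log|\varphi(0)|=\int_\T\log|\varphi|\,dm$, can describe that set. These conclusions hold in dimension $n\geq2$ for $H^\infty$ of any bounded symmetric domain, and for the multiplier algebra of any kernel $\sum_j a_j\langle z,w\rangle^j$ with $a_j\uparrow\infty$ and $a_{j+1}/a_j\to1$. The Drury-Arveson space has $a_j=1$, so arbitrarily slow growth of the coefficients destroys (\ref{question}).

Transfinite sequential closures go back to the appendix of Banach's book \cite{Ban}. Sarason \cite{Sar}, \cite{Sar2}, whose convention for the order we follow, realized every countable order with singly generated \emph{subalgebras} of $H^\infty(\D)$. Ideals of large order, and the coding of such phenomena by trees, are familiar from the theory of sets of uniqueness for trigonometric series (see Kechris and Louveau \cite{KeLo}). Summing high powers of functions that peak on different circles is a standard device on the ball (see e.g. \cite[Section 7.4]{Rud}). The new ingredient here is Proposition \ref{transfer}. It passes an estimate of the form (\ref{defect}) from one finite set to another with no loss in the constant, and it keeps control of multiplier norms that need not be supremum norms.

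\subsection{Organization of the paper}

Section 2 contains background on sequential closures and trees, and introduces the Peak Disk Property, which is the only structure our construction uses.

In Section 3 we prove Proposition \ref{transfer}. In Section 4 we iterate it to attach a multiplier to each tree, and we show in Theorem \ref{order} that the order of the multiplier is the rank of the tree.

In Section 5 we verify the Peak Disk Property for the spaces named above. Section 6 shows that the results are sharp in two respects:
\begin{enumerate}
\item sequences suffice for every multiplier when the kernel is complete Pick, and
\item in the spaces on the ball considered here, sequences suffice for every multiplier in the norm closure of the polynomials.
\end{enumerate}

\section{Preliminaries}

\subsection{Multiplier algebras}

Throughout the paper $\Omega$ is a bounded domain in $\mathbb{C}^n$, and $\HH$ is a reproducing kernel Hilbert space of holomorphic functions on $\Omega$ with kernel $k(z,w)=k_w(z)$. We assume that $1\in\HH$ and that the coordinate functions are multipliers. For $\varphi\in\MH$ we write $\mathcal{M}_\varphi$ for the multiplication operator and $\|\varphi\|$ for its norm, so that $\|\varphi\|_\infty\leq\|\varphi\|$. The norm closure of the polynomials in $\MH$ is denoted by $\AH$. Its elements are continuous on $\overline\Omega$. Normalized arc length on $\T$ is denoted by $m$.

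The algebra $\MH$ is weak$^*$ closed in the bounded operators on the separable space $\HH$, so it has a separable predual $(\MH)_*$. On bounded sets the weak$^*$ topology is metrizable and agrees with pointwise convergence on $\Omega$. Thus a sequence converges weak$^*$ if and only if it is norm bounded and converges pointwise. In particular, the product of two weak$^*$ convergent sequences is weak$^*$ convergent.

\subsection{Iterated sequential closures}

For $\varphi\in\MH$ set $S_0(\varphi)\equiv\varphi\MH$. For a countable ordinal $\alpha\geq1$, let $S_\alpha(\varphi)$ be the set of weak$^*$ limits of sequences in $\bigcup_{\beta<\alpha}S_\beta(\varphi)$. These sets are ideals, they increase with $\alpha$, and $S_1(\varphi)=S(\varphi)$. Their union is a sequentially closed subspace, hence is weak$^*$ closed by the Krein-\v{S}mulian theorem. So
\begin{equation}\label{union}
[\varphi]_*=\bigcup_{\alpha<\omega_1}S_\alpha(\varphi).
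\end{equation}
It follows that all of these ideals are determined by $\MH$ as a normed algebra of functions, and that they do not change under an equivalent norm. Multiplying convergent sequences, we also obtain by induction on $\alpha$ that
\begin{equation}\label{product}
u\in S_\alpha(\varphi)\ \text{ and }\ v\in S_\alpha(\psi)\quad\Longrightarrow\quad uv\in S_\alpha(\varphi\psi).
\end{equation}

\begin{definition}
The \emph{order} of a weak$^*$ cyclic multiplier $\varphi$ is the least ordinal $\alpha$ such that $1\in S_\alpha(\varphi)$.
\end{definition}

Order $0$ means invertible, and order at most $1$ means weak$^*$ sequentially cyclic. A multiplier of order $2$ or more is a counterexample to (\ref{question}).

\subsection{Trees}

Let $\mathbb{N}^{<\mathbb{N}}$ be the set of finite sequences of positive integers, which we call \emph{nodes}. We write $s\preceq t$ if $s$ is an initial segment of $t$. If in addition $t$ has exactly one more term than $s$, then $t$ is a \emph{child} of $s$, and $s$ is the \emph{parent} of $t$. A \emph{tree} is a set of nodes that contains the empty sequence $\emptyset$ and is closed under taking initial segments. The trees form a compact subset of $\{0,1\}^{\mathbb{N}^{<\mathbb{N}}}$.

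Let $T$ be a tree and $s\in T$. We put $\rho_T(s)\equiv\infty$, regarded as larger than every ordinal, if $s$ lies on an infinite branch of $T$. Otherwise we define recursively
\begin{equation*}
\rho_T(s)\equiv\sup\{\rho_T(t)+1:\ t\in T\text{ is a child of }s\},
\end{equation*}
where the empty supremum is $0$. The \emph{rank} of $T$ is $\rho_T(\emptyset)$, and $T$ is \emph{well-founded} if its rank is not $\infty$. Every countable ordinal is the rank of a tree, as one sees inductively by attaching trees of all smaller ranks to a new root. The set of well-founded trees is complete coanalytic, and in particular is not Borel \cite[Theorem 27.1]{Kec}.

We will need each child to be repeated infinitely often. Fix a map $\pi:\mathbb{N}\to\mathbb{N}$ that takes every value infinitely many times, and apply it termwise to nodes. Put
\begin{equation*}
T^*\equiv\{s:\pi(s)\in T\},\qquad \rho(s)\equiv\rho_T(\pi(s))\quad\text{for }s\in T^*.
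\end{equation*}
Then $T^*$ is a tree that depends continuously on $T$. For $s\in T^*$ and a countable ordinal $\alpha$ we have:
\begin{enumerate}
\item[(T1)] if $\rho(s)\neq\infty$, then $\rho(t)<\rho(s)$ for every child $t\in T^*$ of $s$;
\item[(T2)] if $\rho(s)>\alpha$, then $\rho(t)\geq\alpha$ for infinitely many children $t\in T^*$ of $s$.
\end{enumerate}

\subsection{Peak disks}

We now state our main assumption. It involves the following data:
\begin{itemize}
\item a compact set $\Sigma\subset\partial\Omega$;
\item a unital $C^*$-algebra $\TT$ that contains $\AH$ isometrically as a unital subalgebra;
\item a $*$-homomorphism $X\mapsto\widehat X$ of $\TT$ \emph{onto} $C(\Sigma)$ with $\widehat f=f|_\Sigma$ for $f\in\AH$;
\item a family of continuous maps $\gamma:\overline\D\to\overline\Omega$, called \emph{peak disks}, each of which maps $\D$ holomorphically into $\Omega$ and $\T$ into $\Sigma$.
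\end{itemize}
We call $\gamma(0)$ the \emph{center} of $\gamma$, and $\gamma(\T)$ its \emph{boundary}.

\begin{definition}\label{PDP}
The space $\HH$ has the \emph{Peak Disk Property} if these data can be chosen so that the following hold.
\begin{enumerate}
\item For each peak disk $\gamma$ there is $b\in\AH$ such that $\|b\|\leq1$, $b(\gamma(\lambda))=\lambda$ on $\overline\D$, and
\begin{equation}\label{peak}
\lim_{N\to\infty}\left(\|Xb^N\|+\|b^NX\|\right)=0\qquad\text{whenever }X\in\TT\text{ and }\widehat X=0\text{ on }\gamma(\T).
\end{equation}
\item Every point of $\Omega$ is the center of a peak disk.
\item Given peak disks $\gamma,\gamma_1,\ldots,\gamma_r$, the disk $\gamma$ is a uniform limit of peak disks with center $\gamma(0)$ whose boundaries meet each $\gamma_i(\T)$ in a finite set.
\end{enumerate}
\end{definition}

By (1), $\gamma$ is injective, and $|b|<1$ in $\Omega$ by the maximum principle. A reader interested only in $H^\infty(\B)$ may take $\Sigma=\partial\B$ and $\TT=C(\Sigma)$, and let the peak disks parametrize the intersections of the ball with complex lines.

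For $X\in\TT$ we write $\re X\equiv\frac12(X+X^*)$. Inequalities between elements of $\TT$ always refer to the $C^*$-algebra order. We use two standard facts. First, if $\|b\|\leq1$ and $G$ is a polynomial in one variable, then the unitary dilation of $b$ gives
\begin{equation}\label{vN}
\|G(b)\|\leq\max_\T|G|,\qquad \re G(b)\geq\min_\T\re G.
\end{equation}
Second,
\begin{equation}\label{accretive}
\re X\geq0\quad\Longrightarrow\quad\|e^{-X}\|\leq1,
\end{equation}
since $\|e^{-tX}\xi\|^2$ is a nonincreasing function of $t$ for every vector $\xi$ in a faithful representation of $\TT$.

\section{The transfer of charge}

In this section and the next we assume that $\HH$ has the Peak Disk Property. Our multipliers will be limits of functions $e^{-f}$ with $f\in\AH$ and $\re f\geq0$. The next definition records how much positivity is available at a given point.

\begin{definition}
Let $c>0$ and $q\in\Omega$. An element $Y\in\TT$ \emph{carries charge $c$ at $q$} if $Y\geq0$ and there is a peak disk $\gamma$ with center $q$ such that
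\begin{equation*}
\int_\T\widehat Y\circ\gamma\,dm>c.
\end{equation*}
It \emph{carries charge $c$ on} a set $Z$ if it does so at each point of $Z$.
\end{definition}

For $f\in\AH$, the mean value property of $f\circ\gamma$ shows that
\begin{equation}\label{mean}
\re f\geq Y\ \text{ and }\ Y\text{ carries charge }c\text{ at }q\quad\Longrightarrow\quad\re f(q)>c.
\end{equation}

\subsection{Absorbing an oscillating term}

The first lemma turns a pointwise inequality on one circle into an operator inequality. It is the only place where (\ref{peak}) is used.

\begin{lemma}\label{absorb}
Let $\gamma$ and $b$ be as in Definition \ref{PDP}, let $X\in\TT$ be positive, and let $y$ be a trigonometric polynomial with $0<y<\widehat X\circ\gamma$ on $\T$. Let $G_N$ be polynomials that are uniformly bounded on $\T$, whose orders of vanishing at $0$ tend to infinity, and that satisfy $\re G_N\geq-y$ on $\T$. Then for each $\varepsilon>0$ we have
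\begin{equation*}
X+\re G_N(b)\geq-\varepsilon\qquad\text{for all large }N.
\end{equation*}
\end{lemma}

\begin{proof}
Choose a polynomial $p$ with $\re p=y$ on $\T$, and put $P\equiv\re p(b)$. By (\ref{vN}), $P$ is positive and invertible, and $P+\re G_N(b)\geq0$. On $\Gamma\equiv\gamma(\T)$ we have $0<\widehat P<\widehat X$. Extend $(\widehat P/\widehat X)^{1/2}$ from $\Gamma$ to a real continuous function on $\Sigma$, lift it to a self-adjoint element of $\TT$, and truncate by the functional calculus. This gives $R\in\TT$ with $0\leq R\leq1$ and $\widehat R=(\widehat P/\widehat X)^{1/2}$ on $\Gamma$. Then $E\equiv P^{-1/2}RX^{1/2}$ satisfies
\begin{equation*}
\widehat E=1\text{ on }\Gamma,\qquad E^*PE=X^{1/2}R^2X^{1/2}\leq X.
\end{equation*}
By (\ref{vN}) we can write $G_N(b)=b^{\nu_N}H_N(b)=H_N(b)b^{\nu_N}$, where $\nu_N\to\infty$ and the norms $\|H_N(b)\|$ are bounded. Hence (\ref{peak}) shows that
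\begin{equation*}
E^*G_N(b)E-G_N(b)=(E^*-1)G_N(b)E+G_N(b)(E-1)
\end{equation*}
tends to $0$ in norm. For large $N$ we therefore have
\begin{equation*}
X+\re G_N(b)\geq E^*\left(P+\re G_N(b)\right)E-\varepsilon\geq-\varepsilon.\qedhere
\end{equation*}
\end{proof}

\subsection{Transfer from a single point}

Next we concentrate a charge $c$ on a subset of the circle of measure $c/c'$. The function that does this is small on a prescribed compact set.

\begin{lemma}\label{one point}
Suppose that $X$ carries charge $c$ at $q$. Let $\varepsilon>0$ and let $K\subset\Omega$ be compact. Then for every sufficiently large $c'$ there are $h\in\AH$ and a finite nonempty set $Z'\subset\Omega$ such that:
\begin{enumerate}
\item $|h|<\varepsilon$ on $K$;
\item $X+\re h$ carries charge $c'$ on $Z'$;
\item if $u$ is holomorphic in $\Omega$, $\|u\|_\infty\leq1$, and $|u|\leq Ae^{-c'}$ on $Z'$, then $|u(q)|\leq(1+A)^{c/c'}e^{-c}$.
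\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a peak disk with center $q$ and $\int_\T\widehat X\circ\gamma\,dm>c$, and let $b$ be the associated function. Choose a real trigonometric polynomial $y$ with
\begin{equation*}
\widehat X\circ\gamma<y<\widehat X\circ\gamma+\frac\varepsilon3\qquad\text{on }\T.
\end{equation*}
Then $y>0$, and we can fix $0<t<1$ with $t^2\int_\T y\,dm>c$. Put $L\equiv c'+\|y\|_\infty$ and $w\equiv t^2y/L$. We take $c'$ so large that
\begin{equation}\label{width}
w<\frac12\quad\text{on }\T,\qquad\int_\T w\,dm>\frac c{c'}.
\end{equation}

Let $\chi\geq0$ be a continuous function on $\mathbb{R}$, supported in $[-1,1]$, with $\int\chi=1$ and $\chi>t$ on $[-\frac12,\frac12]$. Define a continuous function on $\T^2$ by
\begin{equation*}
F_0(\lambda,e^{2\pi ix})\equiv\frac Lt\,\chi\left(\frac x{w(\lambda)}\right)-ty(\lambda),\qquad|x|\leq\frac12 .
\end{equation*}
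Its mean in the second variable is $Lw/t-ty=0$. Moreover $F_0>-y(\lambda)$ everywhere, and $F_0>c'$ on the compact set $\{|x|\leq w(\lambda)/2\}$. By (\ref{width}) this set has measure greater than $c/c'$. A Fej\'er mean of $F_0$ of high degree is a real trigonometric polynomial $F(\lambda,\mu)=\sum F_{j,l}\lambda^j\mu^l$ with the same three properties. For large $N$,
\begin{equation*}
G_N(\lambda)\equiv2\sum_{l\geq1}\sum_jF_{j,l}\,\lambda^{j+lN}
\end{equation*}
is a polynomial. The $G_N$ are uniformly bounded on $\overline\D$, and their orders of vanishing at $0$ tend to infinity. Since $F_{j,0}=0$ for all $j$, we have
\begin{equation*}
\re G_N(\lambda)=F(\lambda,\lambda^N)>-y(\lambda),\qquad\lambda\in\T.
\end{equation*}

The images of $m$ under $\lambda\mapsto(\lambda,\lambda^N)$ converge weak$^*$ to $m\times m$, as one checks on characters. Since the set $\{F>c'\}$ is open, we obtain
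\begin{equation}\label{large set}
m\{\lambda\in\T:\re G_N(\lambda)>c'\}>\frac c{c'}
\end{equation}
for large $N$. Also $G_N(b)\to0$ uniformly on $K$, because $\max_K|b|<1$. Applying Lemma \ref{absorb} to $X+\frac\varepsilon3$, we can now fix $N$ so that (\ref{large set}) holds, $|G_N(b)|<\frac\varepsilon3$ on $K$, and $X+\frac\varepsilon3+\re G_N(b)\geq-\frac\varepsilon3$. Then
\begin{equation*}
h\equiv G_N(b)+\frac{2\varepsilon}3
\end{equation*}
satisfies (1), and $X+\re h\geq0$.

By (\ref{large set}) there are a compact set $J\subset\T$ with $m(J)=c/c'$ and a radius $0<r<1$ such that $\re G_N>c'$ on $rJ$. Choose a finite set $W\subset rJ$ such that every point of $rJ$ is within $(1-r)e^{-c'}$ of $W$, and put $Z'\equiv\gamma(W)$. If $q'\in Z'$ and $\gamma'$ is any peak disk with center $q'$, then
\begin{equation*}
\int_\T(\widehat X+\re h)\circ\gamma'\,dm\geq\re h(q')>c',
\end{equation*}
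since $b(q')\in W$. This proves (2).

Finally, let $u$ be as in (3) and put $v\equiv u\circ\gamma$. Cauchy's estimate gives $|v'|\leq(1-r)^{-1}$ on $r\overline\D$, so $|v|\leq(1+A)e^{-c'}$ on $rJ$. On the rest of $r\T$ we have $|v|\leq1$. By Jensen's inequality,
\begin{equation*}
\log|u(q)|\leq\int_\T\log|v(r\lambda)|\,dm(\lambda)\leq\frac c{c'}\left(\log(1+A)-c'\right),
\end{equation*}
which is (3).
\end{proof}

\subsection{Transfer from a finite set}

A charge can be drawn on without being used up, since a nearby disk with the same center is still available afterwards. This is the step that fails in dimension $n=1$.

\begin{lemma}\label{split}
Suppose that $Y$ carries charge $c$ on $Z=\{q_1,\ldots,q_r\}$. Then $Y=X_0+X_1+\cdots+X_r$, where $X_0$ carries charge $c$ on $Z$, and $X_i$ carries charge $c$ at $q_i$ for $1\leq i\leq r$.
\end{lemma}

\begin{proof}
Using part (3) of Definition \ref{PDP} repeatedly, choose for each $i$ two peak disks $\gamma_i,\gamma_i'$ with center $q_i$, so that $\widehat Y$ has mean greater than $c$ over each of the $2r$ boundaries, and any two of these boundaries meet in a finite set. Peak disks are injective. So after deleting finitely many short open arcs from $\T$, we obtain compact sets $J_i,J_i'\subset\T$ such that the $2r$ sets $\gamma_i(J_i)$, $\gamma_i'(J_i')$ are pairwise disjoint and
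\begin{equation*}
\int_{J_i}\widehat Y\circ\gamma_i\,dm>c,\qquad\int_{J_i'}\widehat Y\circ\gamma_i'\,dm>c.
\end{equation*}
Choose a self-adjoint $R\in\TT$ with $\widehat R=i$ on $\gamma_i(J_i)$ and $\widehat R=0$ on $\gamma_i'(J_i')$ for $1\leq i\leq r$. Let $\chi_0,\ldots,\chi_r$ be nonnegative continuous functions on $\mathbb{R}$ with sum $1$ and $\chi_i(i)=1$. The elements $X_i\equiv Y^{1/2}\chi_i(R)Y^{1/2}$ are positive and have sum $Y$. For $1\leq i\leq r$ we have $\widehat{X_i}=\widehat Y$ on $\gamma_i(J_i)$ and $\widehat{X_0}=\widehat Y$ on $\gamma_i'(J_i')$, and the lemma follows.
\end{proof}

\begin{proposition}\label{transfer}
Suppose that $Y$ carries charge $c$ on a finite nonempty set $Z$. Let $\varepsilon>0$ and let $K\subset\Omega$ be compact. Then there are $c'>1/\varepsilon$, $h\in\AH$, a finite nonempty set $Z'\subset\Omega$, and $Y_0,Y'\in\TT$ such that:
\begin{enumerate}
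\item $|h|<\varepsilon$ on $K$;
\item $Y_0$ carries charge $c$ on $Z$, and $Y'$ carries charge $c'$ on $Z'$;
\item $Y_0\leq Y$ and $Y_0+Y'=Y+\re h$;
\item if $u$ is holomorphic in $\Omega$, $\|u\|_\infty\leq1$, and $|u|\leq Ae^{-c'}$ on $Z'$, then $|u|\leq(1+A)^{c/c'}e^{-c}$ on $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Decompose $Y$ as in Lemma \ref{split}. For $1\leq i\leq r$ apply Lemma \ref{one point} to $X_i$ and $q_i$, with $\varepsilon/r$ in place of $\varepsilon$ and with a common value $c'>1/\varepsilon$. This gives functions $h_i$ and sets $Z_i'$. Now take
\begin{equation*}
h\equiv\sum_{i=1}^rh_i,\qquad Z'\equiv\bigcup_{i=1}^rZ_i',\qquad Y_0\equiv X_0,\qquad Y'\equiv\sum_{i=1}^r(X_i+\re h_i).
\end{equation*}
Each summand of $Y'$ is positive, so $Y'$ carries charge $c'$ on every $Z_i'$. The other assertions are immediate.
\end{proof}

\section{The order theorem}

\subsection{The multiplier attached to a tree}

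A single family of functions will serve for all trees.

\begin{lemma}\label{family}
There are functions $h_s\in\AH$, numbers $c_s\geq1$ and finite nonempty sets $Z_s\subset\Omega$, indexed by $s\in\mathbb{N}^{<\mathbb{N}}$, with the following properties.
\begin{enumerate}
\item The series $\sum_s|h_s|$ converges locally uniformly in $\Omega$, and the numbers $c_s$ are unbounded on every infinite set of nodes.
\item For every tree $V$, the function
\begin{equation*}
\Phi_V\equiv\exp\Big(-\sum_{s\in V}h_s\Big)
\end{equation*}
is a multiplier of norm at most $1$, and $|\Phi_V|\leq e^{-c_s}$ on $Z_s$ for all $s\in V$.
\item Let $t$ be a child of $s$. If $u$ is holomorphic in $\Omega$, $\|u\|_\infty\leq1$, and $|u|\leq Ae^{-c_t}$ on $Z_t$, then
\begin{equation*}
|u|\leq(1+A)^{c_s/c_t}e^{-c_s}\qquad\text{on }Z_s.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
List the nodes as $s_0=\emptyset,s_1,s_2,\ldots$ so that each comes after its parent, and put $V_i\equiv\{s_0,\ldots,s_i\}$. Let $K_1\subset K_2\subset\cdots$ be compact subsets of $\Omega$ whose interiors cover $\Omega$. At stage $i$ we will have defined $h_s,c_s,Z_s$ for $s\in V_i$, together with auxiliary elements $Y_s^i$ carrying charge $c_s$ on $Z_s$, such that
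\begin{equation}\label{budget}
\sum_{s\in V}Y_s^i\leq\re\sum_{s\in V}h_s\qquad\text{for every tree }V\subset V_i.
\end{equation}
We start with $h_\emptyset=Y_\emptyset^0=2$ and $c_\emptyset=1$, and let $Z_\emptyset$ consist of any one point.

Suppose that stage $i$ is complete. Let $t=s_{i+1}$, and let $s\in V_i$ be its parent. Apply Proposition \ref{transfer} to $Y_s^i$, $c_s$ and $Z_s$, with $\varepsilon=2^{-i-1}$ and $K=K_{i+1}$. Set
\begin{equation*}
h_t\equiv h,\qquad c_t\equiv c',\qquad Z_t\equiv Z',\qquad Y_t^{i+1}\equiv Y',\qquad Y_s^{i+1}\equiv Y_0,
\end{equation*}
and leave the other auxiliary elements unchanged. Let $V\subset V_{i+1}$ be a tree. If $t\notin V$, then (\ref{budget}) persists because $Y_0\leq Y_s^i$. If $t\in V$, then $V\setminus\{t\}$ is a tree in $V_i$ that contains $s$, and we obtain the new inequality by adding $\re h_t$ to both sides of the old one for $V\setminus\{t\}$. This completes the construction, and properties (1) and (3) are built into it.

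Now let $V$ be any tree and put $f_i\equiv\sum_{s\in V\cap V_i}h_s$. By (\ref{budget}) and (\ref{accretive}) we have $\|e^{-f_i}\|\leq1$. By (\ref{budget}) and (\ref{mean}) we have $|e^{-f_i}|\leq e^{-c_s}$ on $Z_s$ for $s\in V\cap V_i$. Since $e^{-f_i}\to\Phi_V$ pointwise, (2) follows.
\end{proof}

\subsection{Formulation and proof}

We give the closed unit ball of $\MH$ the weak$^*$ topology, in which it is a compact metrizable space.

\begin{theorem}\label{order}
Suppose that $\HH$ has the Peak Disk Property. Then there is a continuous map $T\mapsto\varphi_T$ from the space of trees into the closed unit ball of $\MH$, with zero free values, such that:
\begin{enumerate}
\item $\varphi_T$ is weak$^*$ cyclic if and only if $T$ is well-founded, and
\item in that case the order of $\varphi_T$ equals the rank of $T$.
\end{enumerate}
Consequently every countable ordinal is the order of a weak$^*$ cyclic multiplier, and (\ref{question}) fails. Moreover, the weak$^*$ cyclic elements of the closed unit ball form a complete coanalytic set.
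\end{theorem}

\begin{proof}
Put $\varphi_T\equiv\Phi_{T^*}$. By Lemma \ref{family} (1), the value $\varphi_T(z)$ depends continuously on $T$ for each $z\in\Omega$, so the map is continuous. We now fix $T$ and bound the order from both sides.

\medskip\noindent\textbf{The lower bound.} We claim that for every countable ordinal $\alpha$ and every $u\in S_\alpha(\varphi_T)$,
\begin{equation}\label{claim}
|u|\leq\|u\|_\infty\,e^{-c_s}\ \text{ on }Z_s\qquad\text{for all }s\in T^*\text{ with }\rho(s)>\alpha.
\end{equation}
Assume this for all smaller ordinals, and let $u\in S_\alpha(\varphi_T)$. We may suppose that $\|u\|_\infty=1$. We first show that there is a finite constant $A$, depending on $u$, such that
\begin{equation}\label{weak claim}
|u|\leq Ae^{-c_t}\ \text{ on }Z_t\qquad\text{for all }t\in T^*\text{ with }\rho(t)\geq\alpha.
\end{equation}
If $\alpha=0$, then $u=g\varphi_T$ with $g\in\MH$, and Lemma \ref{family} (2) gives (\ref{weak claim}) with $A=\|g\|_\infty$. If $\alpha\geq1$, then $u$ is the pointwise limit of a bounded sequence $u_j\in S_{\beta_j}(\varphi_T)$ with $\beta_j<\alpha$. A node with $\rho(t)\geq\alpha$ has $\rho(t)>\beta_j$ for every $j$, so the inductive hypothesis gives (\ref{weak claim}) with $A=\sup_j\|u_j\|_\infty$.

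Now suppose that $\rho(s)>\alpha$. By (T2), the estimate (\ref{weak claim}) applies to infinitely many children $t$ of $s$. For each of them Lemma \ref{family} (3) gives $|u|\leq(1+A)^{c_s/c_t}e^{-c_s}$ on $Z_s$. The numbers $c_t$ are unbounded over these children, and (\ref{claim}) follows.

The function $u=1$ violates the inequality in (\ref{claim}) at $s=\emptyset$. Hence $1\notin S_\alpha(\varphi_T)$ whenever $\alpha<\rho(\emptyset)$. If $T$ is not well-founded, this applies to every countable $\alpha$, and (\ref{union}) shows that $\varphi_T$ is not weak$^*$ cyclic.

\medskip\noindent\textbf{The upper bound.} Suppose that $T$ is well-founded. For $s\in T^*$ put
\begin{equation*}
\psi_s\equiv\exp\Big(-\sum_{t\in T^*,\ s\preceq t}h_t\Big),\qquad e_s\equiv\exp\Big(\sum_{t\preceq s}h_t\Big).
\end{equation*}
The second sum is finite, so $e_s\in\AH$. Let $B$ be any set of children of $s$ in $T^*$. Let $V$ be the tree consisting of all $t\preceq s$, together with all nodes of $T^*$ that have a member of $B$ as an initial segment. Then $\prod_{t\in B}\psi_t=e_s\Phi_V$. So this product is a multiplier, and
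\begin{equation}\label{tails}
\Big\|\prod_{t\in B}\psi_t\Big\|\leq\|e_s\|.
\end{equation}
Taking $B$ to consist of all the children and multiplying by $e^{-h_s}$, we see that $\psi_s\in\MH$.

We prove by induction on $\rho(s)$ that $1\in S_{\rho(s)}(\psi_s)$. If $\rho(s)=0$, then $\psi_s=e^{-h_s}$ is invertible. Otherwise let $t_1,t_2,\ldots$ be the children of $s$ in $T^*$, and put $v_j\equiv\prod_{l>j}\psi_{t_l}$, so that
\begin{equation*}
\psi_s=e^{-h_s}\,\psi_{t_1}\cdots\psi_{t_j}\,v_j.
\end{equation*}
By (T1), $\beta_j\equiv\max_{l\leq j}\rho(t_l)$ is less than $\rho(s)$. The inductive hypothesis gives $1\in S_{\beta_j}(\psi_{t_l})$ for $l\leq j$. Trivially $1\in S_{\beta_j}(e^{-h_s})$ and $v_j\in S_{\beta_j}(v_j)$. Hence $v_j\in S_{\beta_j}(\psi_s)$ by (\ref{product}). The sequence $v_j$ is bounded by (\ref{tails}), and it tends to $1$ pointwise by Lemma \ref{family} (1). Thus $1\in S_{\rho(s)}(\psi_s)$. Since $\psi_\emptyset=\varphi_T$, assertions (1) and (2) are proved.

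\medskip\noindent\textbf{Complexity.} By (1), the set of well-founded trees is a continuous preimage of the set of weak$^*$ cyclic elements of the unit ball. It remains to see that the latter set is coanalytic. Let $\{g_j\}$ be a weak$^*$ dense sequence in the unit ball. By the Hahn-Banach theorem, $\varphi$ fails to be weak$^*$ cyclic exactly when there is $\Lambda\in(\MH)_*$ with $\Lambda(1)=1$ and $\Lambda(g_j\varphi)=0$ for all $j$. These equations define a closed set of pairs $(\Lambda,\varphi)$ in the product of the separable Banach space $(\MH)_*$ with the unit ball. The projection of this closed set is analytic, which completes the proof.
\end{proof}

\begin{remark}
Under the Peak Disk Property, no countable family of Hilbert function spaces can detect weak$^*$ cyclicity. Indeed, let $\mathcal{K}$ be a reproducing kernel Hilbert space on $\Omega$ that contains $\MH$. Its norm is lower semicontinuous under pointwise convergence. So the condition $\inf_p\|p\varphi-1\|_{\mathcal{K}}=0$, in which the polynomials $p$ may be taken to have coefficients in $\mathbb{Q}+i\mathbb{Q}$, defines a Borel set of multipliers $\varphi$.
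\end{remark}

\section{The order theorem for function spaces in $\mathbb{C}^n$}

\subsection{Bounded analytic functions on symmetric domains}\label{symmetric}

Let $\Omega\subset\mathbb{C}^n$ be a bounded symmetric domain in its standard convex circled realization, and let $\Sigma$ be its Shilov boundary. We use the following facts from \cite{Loos}, all of which are elementary for the ball and polydisc. The automorphisms of $\Omega$ act transitively, extend holomorphically past $\overline\Omega$, and preserve $\Sigma$. The set $\Sigma$ is a compact circled manifold of real dimension at least $n$. For a suitable Hermitian inner product on $\mathbb{C}^n$, it consists of the points of $\overline\Omega$ of largest norm.

For an automorphism $\tau$ and a point $\zeta\in\Sigma$, define
\begin{equation}\label{disks}
\gamma(\lambda)\equiv\tau(\lambda\zeta),\qquad b(z)\equiv\frac{\langle\tau^{-1}(z),\zeta\rangle}{\langle\zeta,\zeta\rangle}.
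\end{equation}
Then $b(\gamma(\lambda))=\lambda$, and the Cauchy-Schwarz inequality gives $|b|<1$ on $\overline\Omega\setminus\gamma(\T)$. By Dini's theorem,
\begin{equation}\label{Dini}
\lim_{N\to\infty}\max_\Sigma|xb^N|=0\qquad\text{if }x\in C(\Sigma)\text{ vanishes on }\gamma(\T).
\end{equation}

\begin{lemma}\label{geometry}
If $n\geq2$, the disks (\ref{disks}) satisfy parts (2) and (3) of Definition \ref{PDP}.
\end{lemma}

\begin{proof}
Part (2) follows from transitivity. Suppose that the boundaries of two such disks $\gamma$ and $\gamma'$ have infinitely many points in common. The maps $\gamma\circ b\circ\gamma'$ and $\gamma'$ are holomorphic near $\overline\D$ and agree at infinitely many points of $\T$, so they coincide. Hence $\gamma'(\T)\subset\gamma(\overline\D)\cap\partial\Omega=\gamma(\T)$, and by symmetry the two boundaries are equal. Now $\Sigma$ has dimension at least $2$. So as $\zeta'$ ranges over any neighbourhood of $\zeta$ in $\Sigma$, we obtain infinitely many different circles $\tau(\T\zeta')$. One of them differs from all of $\gamma_1(\T),\ldots,\gamma_r(\T)$, and this gives (3).
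\end{proof}

Take $\HH$ to be the Bergman space of $\Omega$, so that $\MH=H^\infty(\Omega)$ isometrically, and take $\TT=C(\Sigma)$. The function $b$ is holomorphic near the convex set $\overline\Omega$, and so belongs to $\AH$. Part (1) of Definition \ref{PDP} now follows from (\ref{Dini}).

\begin{corollary}
The conclusions of Theorem \ref{order} hold for $H^\infty(\Omega)$ whenever $\Omega$ is a bounded symmetric domain of dimension $n\geq2$. In particular, the ball and polydisc carry exterior functions of every countable order.
\end{corollary}

\subsection{Unitarily invariant spaces on the ball}

We turn to the spaces $\HH$ on $\B$ with kernel
\begin{equation}\label{kernel}
k(z,w)=\sum_{j=0}^\infty a_j\langle z,w\rangle^j,\qquad1=a_0\leq a_1\leq a_2\leq\cdots,\qquad\lim_{j\to\infty}\frac{a_{j+1}}{a_j}=1.
\end{equation}
Homogeneous polynomials of different degrees are orthogonal in $\HH$, and those of degree $j$ satisfy $\|f\|_\HH^2=a_j^{-1}\|f\|_{H_n^2}^2$. If the $a_j$ are bounded, then $\HH$ is the Drury-Arveson space with an equivalent norm. Otherwise the inclusion $H_n^2\subset\HH$ is \emph{compact}, and this compactness is what produces the threshold.

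\begin{theorem}\label{ball}
Let $n\geq2$, and let $\HH$ have the kernel (\ref{kernel}) with $a_j\to\infty$. Then $\HH$ has the Peak Disk Property, and so the conclusions of Theorem \ref{order} hold for $\MH$.
\end{theorem}

\begin{proof}
We take $\Sigma=\partial\B$ and the disks (\ref{disks}). By Lemma \ref{geometry}, it remains to construct $\TT$ and verify part (1) of Definition \ref{PDP}.

First we estimate the norm of $b$. Put $q\equiv\tau(0)$, and let $Q$ be the orthogonal projection of $\mathbb{C}^n$ onto $\zeta^\perp$. The transformation formula \cite[Theorem 2.2.5]{Rud} gives
\begin{equation*}
\frac{1-b(z)\overline{b(w)}}{1-\langle z,w\rangle}=\frac{1-|q|^2}{(1-\langle z,q\rangle)(1-\langle q,w\rangle)}+\frac{\langle Q\tau^{-1}(z),Q\tau^{-1}(w)\rangle}{1-\langle z,w\rangle}.
\end{equation*}
The right side is positive semidefinite, so $b$ is a contractive multiplier of $H_n^2$. The kernel
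\begin{equation*}
(1-\langle z,w\rangle)k(z,w)=1+\sum_{j\geq1}(a_j-a_{j-1})\langle z,w\rangle^j
\end{equation*}
is also positive semidefinite. Multiplying the two kernels, we find that $b$ is a contractive multiplier of $\HH$. The case where $\tau$ is the identity shows that the coordinates are multipliers and that $\|\langle\cdot,q\rangle\|\leq|q|<1$. Since $b$ is an affine function divided by $1-\langle z,q\rangle$, a geometric series now shows that $b\in\AH$.

Next let $\TT$ be the unital $C^*$-algebra generated by $\mathcal{M}_{z_1},\ldots,\mathcal{M}_{z_n}$ and the compact operators on $\HH$. Let $U:H_n^2\to\HH$ be the unitary that multiplies homogeneous polynomials of degree $j$ by $\sqrt{a_j}$. On such polynomials $U^*\mathcal{M}_{z_i}U$ is multiplication by $\sqrt{a_j/a_{j+1}}\,z_i$. Thus it is a compact perturbation of multiplication by $z_i$ on $H_n^2$. Arveson \cite[Theorem 5.7]{Arv} proved that the $C^*$-algebra generated by the coordinate multipliers of $H_n^2$ contains the compact operators, and that the quotient is $C(\Sigma)$, with the multipliers going to the coordinate functions. Consequently there is a $*$-homomorphism $X\mapsto\widehat X$ of $\TT$ onto $C(\Sigma)$ whose kernel is the ideal of compact operators, and which satisfies $\widehat f=f|_\Sigma$ for $f\in\AH$.

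Finally we prove (\ref{peak}). The functions $b^N$ lie in the unit ball of $H_n^2$ and tend to $0$ pointwise, hence weakly. Compactness of the inclusion gives $\|b^N\|_\HH\to0$. Therefore $\|b^Np\|_\HH\leq\|p\|\,\|b^N\|_\HH\to0$ for every polynomial $p$, and so the contractions $\mathcal{M}_b^N$ tend to $0$ strongly. Their adjoints do as well, since $\mathcal{M}_b^{*N}k_w=\overline{b(w)}^Nk_w$. It follows that
\begin{equation*}
\|Cb^N\|+\|b^NC\|\to0\qquad\text{for every compact operator }C.
\end{equation*}
Now suppose that $\widehat X=0$ on $\gamma(\T)$, and let $\varepsilon>0$. By (\ref{Dini}) there is $l$ with $\max_\Sigma|\widehat Xb^l|<\varepsilon$. Then each of $Xb^l$ and $b^lX$ is within $\varepsilon$ of a compact operator. Multiplying by $b^{N-l}$ on the appropriate side, we obtain $\limsup_N\|Xb^N\|\leq\varepsilon$ and $\limsup_N\|b^NX\|\leq\varepsilon$.
\end{proof}

\section{Cases in which sequences suffice}

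\subsection{Complete Pick kernels}

A normalized complete Pick kernel is one of the form $k(z,w)=(1-\langle\beta(z),\beta(w)\rangle)^{-1}$, where $\beta=(\beta_j)$ maps $\Omega$ into the open unit ball of $\ell^2$ and vanishes at some point. The validity of (\ref{question}) for such kernels is known \cite[Section 3]{DaRi}. For completeness we include a short proof. It rests on the Pick theorem for pairs of kernels \cite[Section 4]{AHMR}, which we now state. Let $k$ be a normalized complete Pick kernel, and let $\ell$ be a kernel such that $\ell/k$ is positive semidefinite. If a function $g$ on a finite set $F$ satisfies
\begin{equation}\label{Pick}
\left[\ell(z,w)-g(z)\overline{g(w)}k(z,w)\right]_{z,w\in F}\succcurlyeq0,
\end{equation}
then $g$ extends to a contractive multiplier from the space with kernel $k$ to the space with kernel $\ell$.

\begin{proposition}\label{positive}
Suppose that $\HH$ has a normalized complete Pick kernel. If $\varphi\in\MH$ and $\psi\in[\varphi]_*$, then there are $g_j\in\MH$ with $\|g_j\varphi\|\leq\|\psi\|$ and $g_j\varphi\to\psi$ pointwise.
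\end{proposition}

\begin{proof}
We may assume that $\varphi\neq0$ and $\|\psi\|=1$. Let $P$ be the projection onto the closure of $\varphi\HH$. The condition $(1-P)\mathcal{M}_u=0$ defines a weak$^*$ closed set of multipliers $u$ that contains $\varphi\MH$, hence contains $\psi$. Thus $\mathcal{M}_\psi\mathcal{M}_\psi^*\leq P$.

For $\delta>0$ renorm $\HH$ by $\|f\|_\delta^2\equiv\|\varphi f\|_\HH^2+\delta\|f\|_\HH^2$, and let $\ell_\delta$ be the new kernel. The row multiplier $(\beta_j)$ is contractive on $\HH$, and therefore also in the new norm. This says that $\ell_\delta/k$ is positive semidefinite. As $\delta\to0$ we have
\begin{equation*}
\varphi(z)\overline{\varphi(w)}\,\ell_\delta(z,w)=\left\langle\mathcal{M}_\varphi(\mathcal{M}_\varphi^*\mathcal{M}_\varphi+\delta)^{-1}\mathcal{M}_\varphi^*k_w,k_z\right\rangle\longrightarrow\langle Pk_w,k_z\rangle.
\end{equation*}
Let $F$ be a finite set on which $\varphi$ has no zero, and let $0<r<1$. The matrix $[\langle Pk_w,k_z\rangle]_{z,w\in F}$ is strictly positive, since $\HH$ contains the polynomials, and it dominates $[\psi(z)\overline{\psi(w)}k(z,w)]_{z,w\in F}$. So for small $\delta$, (\ref{Pick}) holds with $\ell=\ell_\delta$ and $g=r\psi/\varphi$. The resulting extension $g$ lies in $\MH$, and it satisfies $\|g\varphi\|\leq1$ and $g\varphi=r\psi$ on $F$. Now let $r\to1$ while $F$ increases to a dense subset of $\Omega$, and apply Montel's theorem.
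\end{proof}

\begin{corollary}\label{threshold}
\begin{enumerate}
\item Let $\sigma\geq0$. Then (\ref{question}) holds for $B_2^\sigma(\B)$ if and only if $n=1$ or $\sigma\leq\frac12$.
\item Let $n\geq2$ and let $\HH$ have the kernel (\ref{kernel}). Then (\ref{question}) holds if and only if $\HH$ is the Drury-Arveson space with an equivalent norm.
\end{enumerate}
In each case where (\ref{question}) fails, there are weak$^*$ cyclic multipliers of every countable order.
\end{corollary}

\begin{proof}
Part (2) combines Theorem \ref{ball} and Proposition \ref{positive}. For $0\leq\sigma\leq\frac12$ the space $B_2^\sigma(\B)$ has a normalized complete Pick kernel in an equivalent norm (see \cite[Chapter 7]{AgMc}), so Proposition \ref{positive} applies. For $n=1$ and $\sigma>\frac12$ the multiplier algebra is $H^\infty(\D)$, the same as for $\sigma=\frac12$. For $n\geq2$ and $\sigma>\frac12$, the coefficients of $(1-\langle z,w\rangle)^{-2\sigma}$ satisfy $a_{j+1}/a_j=(j+2\sigma)/(j+1)$ and $a_j\approx(j+1)^{2\sigma-1}$, so Theorem \ref{ball} applies.
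\end{proof}

\subsection{Continuous multipliers}

We close by noting that in the spaces of Theorem \ref{ball}, a multiplier of order $2$ or more cannot belong to $\AH$. The argument is of the kind used by Hedenmalm \cite{Hed} and by Clou\^atre and Davidson \cite{ClDa}. It relies on a theorem of Davidson and Hartz \cite{DaHa}, which applies to the kernels (\ref{kernel}) and states that
\begin{equation}\label{DH}
\AH^*=(\MH)_*\oplus_1\mathrm{TS}\qquad\text{isometrically.}
\end{equation}
Here $\mathrm{TS}$ is the space of totally singular measures on the sphere. Of this space we need only that it is closed under multiplication by continuous functions.

\begin{proposition}
Let $\HH$ have the kernel (\ref{kernel}). Then $S(\varphi)=[\varphi]_*$ for every $\varphi\in\AH$.
\end{proposition}

\begin{proof}
Let $\psi\in[\varphi]_*$ with $\|\psi\|\leq1$, and let $B$ be the set of elements of $\varphi\AH$ of norm at most $1$. Given $\Lambda\in(\MH)_*$, extend its restriction to $\varphi\AH$ to a functional on $\AH$ of norm $\sup_B|\Lambda|$. Write this extension as $\Lambda_0+\nu$ according to (\ref{DH}). Then
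\begin{equation*}
(\Lambda-\Lambda_0)(\varphi f)=\int f\varphi\,d\nu,\qquad f\in\AH.
\end{equation*}
As a functional of $f$, the left side lies in $(\MH)_*$ and the right side lies in $\mathrm{TS}$, so both vanish. Fej\'er means show that $\AH$ is weak$^*$ dense in $\MH$. Hence $\Lambda=\Lambda_0$ on $[\varphi]_*$, and
\begin{equation*}
|\Lambda(\psi)|\leq\|\Lambda_0\|\leq\sup_B|\Lambda|.
\end{equation*}
By the bipolar theorem, $\psi$ lies in the weak$^*$ closure of $B$. Since $B$ is bounded, $\psi$ is the limit of a sequence in $B$.
\end{proof}

\end{document}
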